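\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Multiplicativity of the Slice Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix a Noetherian separated base scheme $S$ of finite Krull dimension. Write $\SH$ for the motivic stable homotopy category over $S$, modelled on Jardine's symmetric $T$-spectra \cite{Jar}. Voevodsky's slice filtration \cite{Voe} is the chain of localizing subcategories
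\[
\cdots\subseteq \T_{q+1}\subseteq \T_q\subseteq \T_{q-1}\subseteq\cdots,
\qquad \T_q=\Sigma_T^q\SH^{eff}.
\]
By a theorem of Neeman, every spectrum $X$ receives a universal map $f_qX\to X$ from an object of $\T_q$. The $q$-slice of $X$ is the third term of a distinguished triangle
\[
f_{q+1}X\longrightarrow f_qX\longrightarrow s_qX\longrightarrow \Sigma f_{q+1}X .
\]

Let $A$ be a strict ring spectrum, not necessarily commutative, which is effective, i.e.\ lies in $\T_0$. We give a short proof of the following statements, which are the main results of Pelaez \cite{Pel}. His hypothesis that $A$ be cofibrant is not needed.
\begin{enumerate}
\item If $M$ is a strict $A$-module, then $f_qM$ and $s_qM$ are naturally strict $A$-modules (see theorem \ref{thm.modules}).
\item If $s_0$ sends the unit $\one\to A$ to an isomorphism, then $s_qX$ is naturally a strict $A$-module for every spectrum $X$ (see theorem \ref{thm.coefficients}).
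\item Over a perfect field all slices are naturally strict $H\Z$-modules, as Levine conjectured. In characteristic zero they are big motives (see theorem \ref{thm.HZ}).
\item There are natural pairings $\cup:s_pX\wedge s_qY\to s_{p+q}(X\wedge Y)$ in $\SH$, induced by the smash product (see theorem \ref{thm.pairings}).
\item For a ring $B$ and a $B$-module $N$ in $\SH$, the slice $s_0B$ is a ring, $s_qN$ is an $s_0B$-module, $\bigoplus_n s_nB$ is a graded ring, and $\bigoplus_n s_nN$ is a graded module over it (see theorem \ref{thm.rings}).
\item The pairings in (4) induce natural pairings of motivic Atiyah--Hirzebruch spectral sequences
\[
E_r^{p,q}(Y;X)\otimes E_r^{p',q'}(Y';X')\longrightarrow E_r^{p+p',q+q'}(Y\wedge Y';X\wedge X'),
\]
with the Leibniz rule on every page (see theorem \ref{thm.ss}).
\end{enumerate}
As in \cite[theorems 3.6.19 and 3.6.20]{Pel}, a natural strict module structure is a lifting of the functor to the homotopy category of strict $A$-modules.

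The proof has three steps.
\begin{enumerate}
\item[(i)] A map $g:P\to X$ with $P\in\T_p$ has a \emph{leading term} $\ld g_p:P\to s_pX$. The product of slices is the unique one with $\ld g_p\cup\ld h_q=\ld{g\wedge h}_{p+q}$, so it inherits the identities of the smash product. This gives (4) and (5).
\item[(ii)] A subspectrum $P_0\subseteq P$ lying in $\T_{p+r}$ gives maps $\bar g:P/P_0\to s_pX$ and $Dg:P/P_0\to\Sigma s_{p+r}X$, which compute the differential $d_r$. The formula in (i), applied to the two halves of $(P_0\wedge Q)\cup(P\wedge Q_0)$, yields $D(g\wedge h)=Dg\cup\bar h+\bar g\cup Dh$. This gives (6), for all $r$ at once.
\item[(iii)] The forgetful functor on $A$-modules commutes with slices, which is (1). Under the hypothesis of (2) we have $s_qX\cong s_q(A\wedge f_qX)$, so (2) follows from (1). As in \cite{Pel}, one gets (3) from (2) and the theorems of Levine and R\"ondigs--{\O}stv{\ae}r.
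\end{enumerate}

Pelaez proves cellularity theorems and then constructs three families of Bousfield localizations, successively for spectra, symmetric spectra and modules. Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{GRSO} obtain structured versions of his results with colored operads. The shortest uniform treatment we know makes the slice tower a lax symmetric monoidal functor of $\infty$-categories; see \cite[\S13.4]{BH} and \cite[\S3.3]{BEM}. It rests on Day convolution and on the monoidality of the associated graded. To reach (1)--(3) and (6) from there, one also needs a rectification theorem for modules and a theorem on coherent pairings of towers. These later approaches also produce $E_\infty$-structures, which are no part of (1)--(6) and which we do not recover.

The proof below uses none of this machinery. It constructs no localized model structure, no quotient category and no coherent tower. Its only point-set construction is the pushout-product of two cofibrations. Some such step is to be expected, since a homotopy commutative pairing of towers need not induce a pairing of spectral sequences \cite[part I, \S7]{Dug}.

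Several individual steps have close antecedents. The pairings (4) were noticed by Voevodsky \cite{Voe}. Spitzweck \cite[\S3]{Spi} and \cite[\S2.3]{GRSO} derive their properties from tensor structures on quotient categories and lax monoidal adjoints; step (i) uses the same orthogonality directly. Theorem \ref{thm.modules} is proved by a standard adjunction argument, for which we claim no novelty; compare Levine--Tripathi \cite[lemma 2.1]{LT}. The functor in theorem \ref{thm.coefficients} is a triangulated form of the one that Pelaez studies through a Quillen equivalence. The work closest to step (ii) is the proof of the Leibniz rule by R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite[proposition 2.24]{RSO}, which compares maps on $f_p\wedge s_q$ and on $s_p\wedge f_q$. The description of the connecting map of a pushout-product is classical; see \cite[part I, \S4]{Dug} and \cite{May}. Our contribution is the reduction of (4)--(6) to the single formula in (i), together with the direct reduction of (2) to (1).

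The paper is arranged as follows. Section \ref{sec.prelim} lists the foundational results that we quote. Section \ref{sec.slice} introduces leading terms, and section \ref{sec.mult} proves the two product formulas. Section \ref{sec.modules} treats modules. The remaining statements are deduced in section \ref{sec.applications}.

\section{Preliminaries}\label{sec.prelim}

This section fixes notation and recalls three standard results, none of which concerns slices. A full triangulated subcategory $\C$ is \emph{localizing} if it is closed under small coproducts. We write $\C^\perp$ for the triangulated subcategory of objects that receive only zero maps from $\C$.

\begin{thm}[Neeman]\label{thm.Neeman}
Let $\D$ be a triangulated category with small coproducts, and let $\C$ be the localizing subcategory generated by a set of compact objects. Every $M\in\D$ has a \emph{$\C$-decomposition}, i.e.\ a distinguished triangle
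\[
M'\longrightarrow M\longrightarrow M''\longrightarrow\Sigma M',\qquad M'\in\C,\quad M''\in\C^\perp .
\]
A map $M\to N$ extends uniquely to a map between any given $\C$-decompositions. The functors $M\mapsto M'$ and $M\mapsto M''$ are exact.
\end{thm}
\begin{proof}
See \cite[theorem 4.1]{Nee1} and \cite[\S9.1]{Nee2}.
\end{proof}

By a \emph{spectrum} we mean a symmetric $T$-spectrum over $S$, where $T=S^1\wedge\mathbb G_m$.

\begin{thm}[Jardine]\label{thm.Jardine}
Spectra form a stable, simplicial, symmetric monoidal model category with cofibrant unit $\one$ and homotopy category $\SH$.
\end{thm}
\begin{proof}
See \cite[theorems 4.15 and 4.31, proposition 4.19]{Jar}.
\end{proof}

Thus $\SH$ is triangulated with $\Sigma=-\wedge S^1$, and its smash product is exact and preserves coproducts in each variable \cite[chapters 4, 6 and 7]{Hov}. We write $[X,Y]$ for the maps in $\SH$. A map $x:Y\to X$ \emph{of degree} $|x|=m$ is an element of $[Y,\Sigma^mX]$; maps have degree $0$ unless we say otherwise. The composite $ax$ means $(\Sigma^{|x|}a)\circ x$. In a smash product of such maps, the suspension coordinates are moved to the right in their given order. The twist on $S^1\wedge S^1$ is $-1$, so the usual sign rule holds:
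\begin{equation}\label{eq.sign}
(a\wedge b)(x\wedge y)=(-1)^{|b||x|}\,ax\wedge by .
\end{equation}

A cofibration $i:P_0\to P$ of cofibrant spectra, with quotient $\bar P=P/P_0$, gives a distinguished triangle
\begin{equation}\label{eq.cofibre}
P_0\xrightarrow{\ i\ }P\xrightarrow{\ j\ }\bar P\xrightarrow{\ \delta\ }\Sigma P_0 .
\end{equation}
Every map in $\SH$ is isomorphic to such an $i$. The map $\delta$ is defined by means of the mapping cone. It is therefore natural for strictly commutative squares, and for cofibrant $Z$ the connecting maps of $i\wedge 1_Z$ and $1_Z\wedge i$ are $\delta\wedge1$ and $1\wedge\delta$.

A \emph{strict} ring or module is a monoid or module in the category of spectra itself.

\begin{thm}[Jardine, Schwede--Shipley]\label{thm.SS}
Let $A$ be a strict ring with unit $u:\one\to A$. Strict $A$-modules form a stable model category, with weak equivalences and fibrations defined on underlying spectra. Let $\D(A)$ be its homotopy category. The free and forgetful functors induce an adjunction of exact functors
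\[
L:\SH\rightleftarrows\D(A):U .
\]
The functor $U$ preserves coproducts, and the unit $X\to ULX$ is isomorphic to $u\wedge1:X\to A\wedge X$.
\end{thm}
\begin{proof}
By \cite[proposition 4.19]{Jar}, smashing with a cofibrant spectrum preserves weak equivalences, and the monoid axiom holds; for the latter see the proof of \cite[lemma 4.2]{Hoy}. Hence \cite[theorem 4.1]{SS} provides the model structure and the Quillen adjunction, and $UL$ is the derived smash product with $A$. Suspensions, loops, fibres and wedges of modules are formed on underlying spectra, where suspensions and wedges preserve weak equivalences. This gives the other assertions.
\end{proof}

\section{The Slice Filtration and Leading Terms}\label{sec.slice}

In this section we recall the slices and isolate the properties on which the rest of the paper depends.

\begin{defi}[Voevodsky, cf.\ \cite{Voe}]
For $q\in\Z$, let $\G_q$ consist of the objects $\Sigma_T^n\Sigma_T^\infty V_+$, where $n\ge q$ and $V$ is smooth of finite type over $S$. They are compact \cite[\S9]{DI}, and $\T_q$ is the localizing subcategory that they generate. We write the $\T_q$-decomposition of $X$ as
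\[
f_qX\xrightarrow{\ \theta\ }X\longrightarrow s_{<q}X\longrightarrow\Sigma f_qX ,
\]
and put $s_q=s_{<q+1}f_q$. Since $f_{q+1}f_q\cong f_{q+1}$, the $\T_{q+1}$-decomposition of $f_qX$ is
\begin{equation}\label{eq.slice}
f_{q+1}X\xrightarrow{\ \rho\ }f_qX\xrightarrow{\ \pi\ }s_qX\xrightarrow{\ \partial\ }\Sigma f_{q+1}X ,
\qquad \theta\rho=\theta .
\end{equation}
\end{defi}

Thus $s_q$ is an exact functor, it vanishes on $\T_{q+1}$, and its values lie in $\T_q\cap\T_{q+1}^\perp$.

\begin{lem}\label{lem.basic}
Let $X$ be a spectrum and let $p,q\in\Z$.
\begin{enumerate}
\item[(a)] If $P\in\T_q$, then every $g:P\to X$ has a unique lift $\tilde g:P\to f_qX$ along $\theta$.
\item[(b)] If the cone of $P\to Q$ lies in $\T_{q+1}$, then $[Q,s_qX]\to[P,s_qX]$ is bijective.
\item[(c)] $\T_p\wedge\T_q\subseteq\T_{p+q}$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow from the long exact sequences, because $s_{<q}X\in\T_q^\perp$ and $s_qX\in\T_{q+1}^\perp$. For (c), a smash product of objects of $\G_p$ and $\G_q$ is isomorphic to an object of $\G_{p+q}$. When either factor is fixed, the condition $P\wedge Q\in\T_{p+q}$ defines a localizing subcategory. So it extends from $\G_p\times\G_q$ to $\G_p\times\T_q$, and then to $\T_p\times\T_q$.
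\end{proof}

\begin{defi}
Let $g:P\to X$ be a map in $\SH$ with $P\in\T_q$. Its \emph{leading term} in weight $q$ is $\ld g_q=\pi\tilde g:P\to s_qX$.
\end{defi}

Let $a:X\to X'$ and $b:P'\to P$ be maps with $P'\in\T_q$. The lift of $agb$ is $f_q(a)\tilde gb$, and the lift of $\theta$ is the identity. Hence
\begin{equation}\label{eq.natural}
\ld{agb}_q=s_q(a)\,\ld g_q\,b,\qquad \ld\theta_q=\pi .
\end{equation}

\begin{defi}\label{def.pair}
Let $r\ge1$. A \emph{$(p,r)$-pair over $X$} is a cofibration $i:P_0\to P$ of cofibrant spectra, with $P\in\T_p$ and $P_0\in\T_{p+r}$, together with a map $g:P\to X$ in $\SH$. In the notation of \eqref{eq.cofibre}, define $\bar g:\bar P\to s_pX$ and $Dg:\bar P\to s_{p+r}X$, of degrees $0$ and $1$, by
\[
\bar g\,j=\ld g_p,\qquad Dg=\ld{gi}_{p+r}\,\delta .
\]
The cone of $j$ is $\Sigma P_0\in\T_{p+1}$, so $\bar g$ exists and is unique by lemma \ref{lem.basic}(b).
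\end{defi}

\section{Multiplicative Properties of Leading Terms}\label{sec.mult}

We now compute $\ld{g\wedge h}$ and $D(g\wedge h)$. The first computation defines the product of slices, and the second is a consequence of the first.

\begin{lem}\label{lem.rigid}
Let $X_1,\dots,X_k,Z$ be spectra and let $n=p_1+\dots+p_k$. Composition with $\pi\wedge\dots\wedge\pi$ is a bijection
\[
[s_{p_1}X_1\wedge\dots\wedge s_{p_k}X_k,\ s_nZ]\longrightarrow[f_{p_1}X_1\wedge\dots\wedge f_{p_k}X_k,\ s_nZ].
\]
\end{lem}
\begin{proof}
Apply $\pi$ to one factor at a time. At the $l$-th step the cone is the smash product of $\Sigma f_{p_l+1}X_l$ with one object of $\T_{p_m}$ for each $m\ne l$. It lies in $\T_{n+1}$ by lemma \ref{lem.basic}(c), so lemma \ref{lem.basic}(b) applies.
\end{proof}

\begin{defi}\label{def.cup}
By lemma \ref{lem.basic}(c), $f_pX\wedge f_qY$ lies in $\T_{p+q}$. Let
\[
\cup^c:f_pX\wedge f_qY\to f_{p+q}(X\wedge Y),\qquad
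\cup:s_pX\wedge s_qY\to s_{p+q}(X\wedge Y)
\]
be the unique maps with $\theta\circ\cup^c=\theta\wedge\theta$ and $\cup\circ(\pi\wedge\pi)=\pi\circ\cup^c$. They exist by lemmas \ref{lem.basic}(a) and \ref{lem.rigid}. For maps $x,y$ of any degrees into $s_pX$ and $s_qY$, we write $x\cup y=\cup\circ(x\wedge y)$.
\end{defi}

\begin{thm}\label{thm.pairings}
For $g:P\to X$ and $h:Q\to Y$ with $P\in\T_p$ and $Q\in\T_q$, we have
\begin{equation}\label{eq.product}
\ld g_p\cup\ld h_q=\ld{g\wedge h}_{p+q}.
\end{equation}
The pairings $\cup^c$ and $\cup$ are natural, associative, symmetric and unital. Their units are the lift $\one\to f_0\one$ and the leading term $\one\to s_0\one$ of the identity of $\one$. Moreover, $\cup^c\circ(\rho\wedge1)=\rho\circ\cup^c$ and $\cup^c\circ(1\wedge\rho)=\rho\circ\cup^c$.
\end{thm}
\begin{proof}
Each assertion about $\cup^c$ equates two maps from an object of some $\T_n$ to a cover $f_nZ$. They agree after composition with $\theta$, by the equation $\theta\circ\cup^c=\theta\wedge\theta$ and the corresponding property of $\wedge$. So they agree by lemma \ref{lem.basic}(a).

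By definition $\pi\cup\pi=\ld{\theta\wedge\theta}$. Composing with $\tilde g\wedge\tilde h$ gives \eqref{eq.product}. By lemma \ref{lem.rigid}, the identities for $\cup$ may be checked after composition with $\pi$ in every factor. Let $a,b$ be maps out of $X,Y$, let $\tau$ denote the twist, and suppress the associativity and unit isomorphisms of $\wedge$. Then \eqref{eq.natural} and \eqref{eq.product} give
\begin{align*}
(s_p(a)\pi)\cup(s_q(b)\pi)&=\ld{a\theta\wedge b\theta}=s_{p+q}(a\wedge b)(\pi\cup\pi),\\
(\pi\cup\pi)\cup\pi&=\ld{\theta\wedge\theta\wedge\theta}=\pi\cup(\pi\cup\pi),\\
s_{p+q}(\tau)(\pi\cup\pi)&=\ld{\tau(\theta\wedge\theta)}=\ld{(\theta\wedge\theta)\tau}=(\pi\cup\pi)\tau,\\
\ld{1_\one}_0\cup\pi&=\ld\theta=\pi=\pi\cup\ld{1_\one}_0 .
\end{align*}
These are naturality, associativity, symmetry and unitality.
\end{proof}

\begin{prop}\label{prop.Leibniz}
Let $(i_P:P_0\to P,\ g)$ be a $(p,r)$-pair over $X$, and let $(i_Q:Q_0\to Q,\ h)$ be a $(p',r)$-pair over $X'$. Then the pushout-product
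\[
i_K:\ K=(P_0\wedge Q)\amalg_{P_0\wedge Q_0}(P\wedge Q_0)\longrightarrow P\wedge Q,
\]
together with $g\wedge h$, is a $(p+p',r)$-pair over $X\wedge X'$. Its quotient is $\bar P\wedge\bar Q$, and
\[
\overline{g\wedge h}=\bar g\cup\bar h,\qquad D(g\wedge h)=Dg\cup\bar h+\bar g\cup Dh .
\]
\end{prop}
\begin{proof}
Put $n=p+p'$. By theorem \ref{thm.Jardine}, $i_K$ is a cofibration of cofibrant spectra. Its quotient map is $j_P\wedge j_Q$. The pushout defining $K$ is a homotopy pushout, so the map
\[
w:(P_0\wedge Q)\vee(P\wedge Q_0)\longrightarrow K
\]
has cone $\Sigma(P_0\wedge Q_0)\in\T_{n+2r}\subseteq\T_{n+r+1}$. The source of $w$ lies in $\T_{n+r}$, hence so does $K$. Thus we have an $(n,r)$-pair. The first formula holds because
\[
(\bar g\cup\bar h)(j_P\wedge j_Q)=\ld g_p\cup\ld h_{p'}=\ld{g\wedge h}_n .
\]

Collapsing one half of $K$ or the other gives maps
\[
c:K\to K/(P\wedge Q_0)=P_0\wedge\bar Q,\qquad c':K\to K/(P_0\wedge Q)=\bar P\wedge Q_0 .
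\]
We claim that
\begin{equation}\label{eq.halves}
\ld{(g\wedge h)i_K}_{n+r}=\bigl(\ld{gi_P}_{p+r}\cup\bar h\bigr)\,c+\bigl(\bar g\cup\ld{hi_Q}_{p'+r}\bigr)\,c' .
\end{equation}
Both sides are maps from $K$ to $s_{n+r}(X\wedge X')$. By lemma \ref{lem.basic}(b) for $w$, it suffices to compare them on each half of $K$. On $P_0\wedge Q$ we have $c=1\wedge j_Q$ and $c'=0$, so the claim reads
\[
\ld{gi_P\wedge h}_{n+r}=\ld{gi_P}_{p+r}\cup\ld h_{p'} .
\]
On $P\wedge Q_0$ we have $c=0$ and $c'=j_P\wedge1$, so it reads $\ld{g\wedge hi_Q}_{n+r}=\ld g_p\cup\ld{hi_Q}_{p'+r}$. Both are instances of \eqref{eq.product}.

The maps $c$ and $1\wedge j_Q$ form a strictly commutative square from $i_K$ to the cofibration $i_P\wedge1:P_0\wedge\bar Q\to P\wedge\bar Q$. This square induces the identity on the quotient $\bar P\wedge\bar Q$. Hence $c\,\delta_K=\delta_P\wedge1$, and in the same way $c'\delta_K=1\wedge\delta_Q$. Composing \eqref{eq.halves} with $\delta_K$ now gives the second formula.
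\end{proof}

\section{The Slice Filtration for Modules}\label{sec.modules}

Throughout this section $A$ is a strict ring whose underlying spectrum lies in $\T_0$. We repeat Voevodsky's construction in $\D(A)$ and compare the result with the original.

\begin{defi}
Let $\D_q\subseteq\D(A)$ be the localizing subcategory generated by the modules $LG$ with $G\in\G_q$. These are compact, since $U$ preserves coproducts. We write the $\D_q$-decomposition of $M$ as $f_q^AM\to M\to s_{<q}^AM\to\Sigma f_q^AM$, and put $s_q^A=s^A_{<q+1}f_q^A$.
\end{defi}

\begin{thm}\label{thm.modules}
The exact functors $f_q^A$, $s_{<q}^A$ and $s_q^A$ on $\D(A)$ lift $f_q$, $s_{<q}$ and $s_q$. That is, there are natural isomorphisms
\[
Uf_q^A\cong f_qU,\qquad Us_{<q}^A\cong s_{<q}U,\qquad Us_q^A\cong s_qU .
\]
\end{thm}
\begin{proof}
For $G\in\G_q$ we have $ULG\cong A\wedge G\in\T_q$ by lemma \ref{lem.basic}(c). As $U$ is exact and preserves coproducts, $U(\D_q)\subseteq\T_q$. If $N\in\D_q^\perp$, then $[\Sigma^mG,UN]=0$ for all $G\in\G_q$ and $m\in\Z$ by adjunction, so $UN\in\T_q^\perp$.

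Therefore $U$ takes the $\D_q$-decomposition of $M$ to a $\T_q$-decomposition of $UM$. The uniqueness in theorem \ref{thm.Neeman} gives the first two isomorphisms and their naturality. The third is obtained by composing them.
\end{proof}

\section{Applications}\label{sec.applications}

It remains to deduce statements (5), (6), (2) and (3) of the introduction. We take them in that order.

\begin{thm}\label{thm.rings}
Let $B$ be a ring in $\SH$ and let $N$ be a $B$-module in $\SH$. Then, in $\SH$:
\begin{enumerate}
\item[(a)] $s_0B$ is a ring, and every $s_qN$ is a module over it;
\item[(b)] $\bigoplus_ns_nB$ is a graded ring, and $\bigoplus_ns_nN$ is a graded module over it.
\end{enumerate}
The same holds with $f$ in place of $s$.
\end{thm}
\begin{proof}
Let $m$ and $e$ be the product and unit of $B$, and let $a$ be the action on $N$. Take
\[
s_{p+q}(m)\circ\cup:s_pB\wedge s_qB\to s_{p+q}B,\qquad
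s_{p+q}(a)\circ\cup:s_pB\wedge s_qN\to s_{p+q}N,
\]
with unit $\ld e_0$. Since $\cup$ is natural, associative and unital, the ring and module axioms follow from those of $B$ and $N$. These maps extend to the direct sums because $\wedge$ distributes over coproducts. For the covers, use $\cup^c$.
\end{proof}

\begin{defi}[Motivic Atiyah--Hirzebruch spectral sequence]
Mapping a spectrum $Y$ into the triangles \eqref{eq.slice} gives an exact couple. Its spectral sequence starts with
\[
E_1^{p,q}(Y;X)=[Y,\Sigma^{p+q}s_pX].
\]
\end{defi}

We recall the description of the pages of an exact couple. A map $x:Y\to s_pX$, of any degree, is an \emph{$r$-cycle} if $\partial x=\rho^{r-1}z$ for some $z:Y\to f_{p+r}X$ of degree $|x|+1$. The page $E_r$ is a quotient of the group of $r$-cycles, and $d_r[x]=[\pi z]$. The $(r+1)$-cycles are the $r$-cycles with $d_r[x]=0$, and this identifies $E_{r+1}$ with the homology of $E_r$.

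\begin{lem}\label{lem.cycles}
Let $X$ and $Y$ be spectra.
\begin{enumerate}
\item[(a)] Let $(i:P_0\to P,\ g)$ be a $(p,r)$-pair over $X$, and let $y:Y\to\bar P$ have any degree. Then $\bar gy$ is an $r$-cycle, and $d_r[\bar gy]=[(Dg)y]$.
\item[(b)] Every $r$-cycle $x:Y\to s_pX$ is of this form.
\end{enumerate}
\end{lem}
\begin{proof}
(a): Let $a:P\to f_pX$ and $b:P_0\to f_{p+r}X$ be the lifts of $g$ and $gi$. Then $\rho^rb=ai$, since both lift $gi$. Hence $(\rho^{r-1}b,a)$ extends to a map of triangles from \eqref{eq.cofibre} to \eqref{eq.slice}, taken with $q=p$. Its third component, composed with $j$, is $\pi a=\ld g_p$, so that component is $\bar g$. The last square of the map of triangles says that
\begin{equation}\label{eq.boundary}
\partial\bar g=\rho^{r-1}b\,\delta .
\end{equation}
So for $x=\bar gy$ we may take $z=b\delta y$, and then $\pi z=(Dg)y$.

(b): Choose a cofibration $i$ isomorphic in $\SH$ to $\rho^r:f_{p+r}X\to f_pX$, and take $g=\theta$. Under this identification $a$ and $b$ are identities. Suppose that $\partial x=\rho^{r-1}z$. Then $iz=\rho\partial x=0$, so $z=\delta y$ for some $y$. By \eqref{eq.boundary} we have $\partial(x-\bar gy)=0$, so $x-\bar gy=\pi v=\bar gjv$ for some $v$. Thus $x=\bar g(y+jv)$.
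\end{proof}

\begin{thm}\label{thm.ss}
For all spectra $X,X',Y,Y'$ and all $r\ge1$, the rule $[x]\cdot[x']=[x\cup x']$ defines a natural pairing
\[
E_r^{p,q}(Y;X)\otimes E_r^{p',q'}(Y';X')\longrightarrow E_r^{p+p',q+q'}(Y\wedge Y';X\wedge X').
\]
It satisfies
\[
d_r(\alpha\cdot\beta)=d_r\alpha\cdot\beta+(-1)^{p+q}\,\alpha\cdot d_r\beta ,
\]
and the pairing on $E_{r+1}$ is the one induced on the homology of $E_r$.
\end{thm}
\begin{proof}
Let $x$ and $x'$ be $r$-cycles. By lemma \ref{lem.cycles} we can write $x=\bar gy$ and $x'=\bar hy'$, and then $\xi=(Dg)y$ and $\xi'=(Dh)y'$ represent $d_r[x]$ and $d_r[x']$. By proposition \ref{prop.Leibniz},
\[
x\cup x'=\overline{g\wedge h}\,(y\wedge y').
\]
Lemma \ref{lem.cycles}(a) now shows that $x\cup x'$ is an $r$-cycle, and that $d_r[x\cup x']$ is represented by
\begin{equation}\label{eq.Leibniz}
D(g\wedge h)(y\wedge y')=\xi\cup x'+(-1)^{|x|}\,x\cup\xi' .
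\end{equation}
The equality follows from proposition \ref{prop.Leibniz} and \eqref{eq.sign}.

We conclude by induction on $r$. On $E_1$ the rule is well defined and bilinear. If it is well defined on $E_r$, then \eqref{eq.Leibniz} is the Leibniz rule there. The pairing therefore passes to the homology $E_{r+1}$, where it is given by the same rule. Naturality follows from that of $\cup$.
\end{proof}

\begin{thm}\label{thm.coefficients}
Let $A$ be a strict ring lying in $\T_0$, and assume that $s_0(u):s_0\one\to s_0A$ is an isomorphism. Then for every $q\in\Z$ the exact functor $s_q^ALf_q:\SH\to\D(A)$ lifts $s_q$. That is, $s_q\cong Us_q^ALf_q$.
\end{thm}
\begin{proof}
The cone $C$ of $u$ lies in $\T_0$ and has $s_0C=0$. Hence $C\cong f_0C\cong f_1C$ lies in $\T_1$. For $P\in\T_q$, the unit $P\to ULP$ has cone $C\wedge P\in\T_{q+1}$, so $s_q$ sends it to an isomorphism. Taking $P=f_qX$ and using theorem \ref{thm.modules}, we obtain natural isomorphisms
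\[
s_qX\cong s_qf_qX\cong s_qULf_qX\cong Us_q^ALf_qX .\qedhere
\]
\end{proof}

\begin{rmk}
This lifting is unique up to natural isomorphism, so it agrees with the one in \cite{Pel}. Indeed, $U$ reflects isomorphisms. If $UM\in\T_q\cap\T_{q+1}^\perp$, then $M\cong s_q^AM$ by theorem \ref{thm.modules}. After applying $U$, the counit $LUM\to M$ is left inverse to the unit $UM\to ULUM$, which $s_q$ inverts. Hence $M\cong s_q^ALUM$ naturally, and every lifting of $s_q$ is isomorphic to $s_q^ALs_q$.

Pelaez's pairings also agree with ours. They satisfy the two equations of definition \ref{def.cup}, by their construction and by \cite[theorem 3.6.10]{Pel}.
\end{rmk}

The last statement uses two geometric theorems, which \cite{Pel} quotes for the same purpose. We state them in the proof. Let $H\Z$ be the motivic Eilenberg--MacLane spectrum, with its strict ring structure \cite{RO}.

\begin{thm}\label{thm.HZ}
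Let $S$ be the spectrum of a perfect field $k$. Then every $s_q$ lifts to an exact functor $\SH\to\D(H\Z)$. If $k$ has characteristic zero, every slice is in this way an object of Voevodsky's big category of motives $DM_k$.
\end{thm}
\begin{proof}
Levine \cite[lemma 10.4.1 and theorem 10.5.1]{Lev} shows that, over a perfect field, $H\Z\cong s_0H\Z$ and the unit induces an isomorphism $s_0\one\to s_0H\Z$. In particular $H\Z\in\T_0$, and theorem \ref{thm.coefficients} applies with $A=H\Z$. In characteristic zero, R\"ondigs and {\O}stv{\ae}r \cite[theorem 1.1]{RO} give an equivalence of tensor triangulated categories $\D(H\Z)\simeq DM_k$.
\end{proof}

\end{document}
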